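# Two critical dimensions for random Delaunay complexes on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On manifolds of dimension $d\ge3$, no sampling density guarantees that the restricted or the intrinsic Delaunay complex has the topology of the manifold. We determine what happens for a Poisson sample, with no weights and no perturbation. Apart from a rigid exceptional class of manifolds (in the intrinsic case, those of constant curvature), the Delaunay complex is homeomorphic to the manifold with high probability if and only if $d\le3$. It is homotopy equivalent to the manifold with high probability if and only if $d\le7$. For $d=4$ the probability of a homeomorphism tends to $e^{-\Lambda}$, where $\Lambda$ is an explicit curvature integral. In the intrinsic case $\Lambda$ is a universal multiple of $\int(9|W|^2+20|\mathrm{Ric}^\circ|^2)$.

## 1. Introduction

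Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $d\geq3$. We treat two settings together.

* **Intrinsic:** $\delta$ is the geodesic distance.
* **Restricted:** $M$ is a submanifold of a Euclidean space, and $\delta$ is the ambient distance.

For finite $Y\subset M$ and $c\in M$, let $\tau(c)$ be the set of points of $Y$ that are $\delta$-nearest to $c$. The *Voronoi face* of a nonempty $\sigma\subset Y$ is $V_\sigma=\{c\in M:\sigma\subset\tau(c)\}$. The *Delaunay complex* is $\mathrm{Del}(Y)=\{\sigma:V_\sigma\ne\emptyset\}$. We write $\cong$ for homeomorphism and $\simeq$ for homotopy equivalence.

### Previous results

For surfaces, every sufficiently dense generic sample gives $\mathrm{Del}(Y)\cong M$ [AB, DZM]. The latest constants in the restricted case are due to Shewchuk [Sh] and Khoury [Kh].

Cairns [Ca] and Leibon and Letscher [LL] claimed that density suffices in all dimensions. This is false. Building on Cheng, Dey and Ramos [CDR], Oudot [Ou] (see also [BGO]) constructed densely sampled hypersurfaces of $\mathbb R^4$ whose restricted Delaunay complexes have the wrong homeomorphism type, have the wrong homotopy type, or do not contain the witness complex. His hypersurfaces depend on the density. Boissonnat, Dyer, Ghosh and Martynchuk [BDGM] gave, in each dimension $d\ge3$, a fixed manifold on which the intrinsic complex can fail to be a triangulation at every density.

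The positive results for $d\ge 3$ add weights, perturb the points, or assume a quantitative genericity that such operations provide [CDR, BGO, BG, BDG, AL].

For random samples, Benjamini and Schramm [BS] bounded the combinatorial changes caused by a conformal change of metric. Calka, Chapron and Enriquez [CCE] computed mean characteristics of Voronoi cells, assuming that small circumscribed balls are unique. To my knowledge, it was not known for any $d\ge3$ whether the Delaunay complex of a random sample of a general manifold has the right topology. In other words, it was not known whether the counterexamples are rare or typical.

### New results

Fix a continuous $\rho>0$ on $M$. Let $X$ be a Poisson process of intensity $n\rho\,d\mathrm{vol}$, and let $n\to\infty$. "Whp" means with probability tending to 1.

For orthonormal $u,\nu\in T_pM$ put
$$q(u,\nu)=\tfrac13\sec(u,\nu)\ \ \text{(intrinsic)},\qquad q(u,\nu)=\tfrac12\langle \mathrm{II}(u,u),\mathrm{II}(\nu,\nu)\rangle\ \ \text{(restricted)},$$
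where $\mathrm{II}$ is the second fundamental form. Take $\nu$ uniform on the unit sphere of $T_pM$ and $u$ uniform on the unit sphere of $\nu^\perp$. Define
$$\Xi(p)=\mathbb E_\nu \operatorname{Var}_u q(u,\nu),\qquad \Lambda=C_d\int_M\rho^{1-4/d}\,\Xi\,d\mathrm{vol},$$
$$C_d=\frac{\omega_d\,\omega_{d-1}^{\,d+1}}{8(d-1)^{d-1}}\int_0^\infty\!\!\iint_{t_1<t_2} r^{d^2}(t_2-t_1)\,e^{-\Upsilon(r,t_1,t_2)}\,dt_1\,dt_2\,dr .$$
Here $\omega_k$ is the area of the unit sphere of $\mathbb R^k$, and $\Upsilon$ is the volume of the union of the two balls $B\big(t_i\nu,\sqrt{r^2+t_i^2}\big)$ in $\mathbb R^d$. Since $\Upsilon\ge c\max(r,|t_1|,|t_2|)^d$, we have $0<C_d<\infty$.

Let $N$ be the number of $d$-simplices $S\in\mathrm{Del}(X)$ for which $V_S$ has exactly two points.

**Theorem 1 (homeomorphism type).**

1. If $d=3$, then $\mathbb P(\mathrm{Del}(X)\not\cong M)=(\Lambda+o(1))\,n^{-1/3}$.
2. If $d=4$, then $N$ converges in law to $\mathrm{Poisson}(\Lambda)$, and $\mathbb P(\mathrm{Del}(X)\cong M)\to e^{-\Lambda}$.
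3. If $d\ge5$, then $N/n^{1-4/d}\to\Lambda$ in probability. If $\Lambda>0$, then whp no simplicial complex containing $\mathrm{Del}(X)$ is homeomorphic to $M$.
4. For every $d$, whp one can delete at most $n^{1-4/d+o(1)}$ points from $X$ to obtain $Y$ with $\mathrm{Del}(Y)\cong M$.

**Theorem 2 (homotopy type).**

1. If $d\le7$, then $\mathbb P(\mathrm{Del}(X)\not\simeq M)\le n^{1-8/d+o(1)}$. The exponent is exact if $\Lambda>0$.
2. If $d=8$ and $\Lambda>0$, then $\limsup\mathbb P(\mathrm{Del}(X)\simeq M)<1$.
3. If $d\ge9$ and $\Lambda>0$, then whp $\dim H_d(\mathrm{Del}(X);\mathbb Z_2)=n^{1-8/d+o(1)}$.

So for $d=5,6,7$ and $\Lambda>0$, the hypothesis of the nerve theorem fails whp while its conclusion holds whp.

A point $w$ *witnesses* $\sigma\subset X$ if $\delta(w,x)\le\delta(w,y)$ for all $x\in\sigma$ and $y\in X\setminus\sigma$. For $P\subset M$, the *witness complex* $\mathrm{Wit}(X,P)$ consists of the simplices all of whose faces are witnessed by points of $P$.

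**Theorem 3 (witness complex).** If $d=3$, then whp $\mathrm{Wit}(X,M)=\mathrm{Del}(X)\cong M$, and hence $\mathrm{Wit}(X,P)\subset\mathrm{Del}(X)$ for every $P\subset M$. If $d=4$, then $\limsup\mathbb P(\mathrm{Wit}(X,M)\cong M)\le e^{-\Lambda}$. If $d\ge5$ and $\Lambda>0$, this probability tends to 0.

The condition $\Lambda>0$ excludes very little.

**Proposition 4.**

1. In the intrinsic case, $\Lambda=0$ if and only if $M$ has constant sectional curvature. For $d=4$,
$$\Lambda=\frac{C_4}{9720}\int_M\big(9|W|^2+20|\mathrm{Ric}^\circ|^2\big)\,d\mathrm{vol}.$$
Here $W$ is the Weyl tensor, $\mathrm{Ric}^\circ$ is the traceless Ricci tensor, and $|\cdot|^2$ is the sum of the squares of all components in an orthonormal frame.
2. In the restricted case, a hypersurface has $\Lambda=0$ if and only if it is a round sphere. In any codimension, if $d\ge4$ and $\Lambda=0$, then $M$ is locally conformally flat.

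Here are two consequences.

* For an oriented 4-manifold, the signature formula gives $\int|W|^2\ge48\pi^2|\mathrm{sign}(M)|$ [Be]. So for every metric and every density, the limiting probability that the intrinsic complex triangulates $M$ is at most $\exp(-\frac{2\pi^2}{45}C_4|\mathrm{sign}(M)|)$.
* A closed simply connected locally conformally flat manifold is diffeomorphic to a sphere [Kui]. So on any other closed simply connected manifold with $d\ge5$, the random Delaunay complex fails whp to be a triangulation, for every metric and every embedding.

The counterexamples of [Ou, BDGM] also turn out to be universal.

**Corollary 5.** If $\Lambda>0$, then for every small $\varepsilon$ there is a generic, $\Omega(\varepsilon)$-separated, $O(\varepsilon)$-dense sample $Y\subset M$ with $\mathrm{Del}(Y)\not\simeq M$.

I do not determine the limiting probability in Theorem 2(2), nor classify the embeddings of higher codimension with $\Lambda=0$.

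**Method and credits.** For $d+1$ points, lying on a $(d-2)$-sphere is a condition of codimension 2. For $d+2$ points it has codimension 4. At the sampling scale $\varepsilon=n^{-1/d}$, curvature blurs these conditions by $\varepsilon^2$. This produces about $n\varepsilon^4$ and $n\varepsilon^8$ defects, respectively. The two mechanisms appear in the examples of [Ou, BDGM]. The main work here is to show that nothing more frequent changes the topology (Section 3) and to count the defects (Sections 5 and 7). I use the closed ball property of Edelsbrunner and Shah [ES]. The volume estimates are in the spirit of [BS, BDG]. Lemma 10 is a curved version of de Silva's theorem [dS].

## 2. Setup

Put $\varepsilon=n^{-1/d}$, $L=\log n$, $\lambda_n=n\varepsilon^4$, and $f_x(c)=\varepsilon^{-2}\delta(x,c)^2$.

**Charts.** At $p\in M$ use normal coordinates in the intrinsic case, and orthogonal projection to $T_pM$ in the restricted case. Rescale the coordinates by $1/\varepsilon$. The standard Taylor expansions of $\delta^2$ give
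$$f_x(c)=|x-c|^2+\varepsilon^2E(x,c).\tag{1}$$
For $|x|,|c|\le R$ and $1\le R\le10L$, the function $E$ and its first two derivatives are $O(R^4)$. On bounded sets $E\to G$ in $C^2$, uniformly in $p$, where
$$G=-\tfrac13\mathrm{Rm}(x,c,c,x)\quad\text{or}\quad G=\tfrac14|\mathrm{II}(x,x)-\mathrm{II}(c,c)|^2 .$$
In both cases $G$ is a homogeneous quartic. Its part of bidegree $(2,2)$ equals $-q$ on orthonormal pairs.

Fix a maximal $\varepsilon$-separated subset of $M$. The *windows* are the coordinate balls $B(0,10L)$ in the charts at these $O(n)$ points.

Put $\eta=\varepsilon^2L^K$, where $K$ is a large constant. The notation $O^*(A)$ means a quantity bounded by $L^CA$ for large $n$, with $C$ independent of $K$. We choose $K$ so large that each term $O^*(L^{-K})$ below tends to 0.

**Slivers.** In a chart let $v(x)=(1,x,|x|^2)\in\mathbb R^{d+2}$. For a finite set $S$ put
$$s(S)=\min\Big\{\Big|\sum_{x\in S}\mu_xv(x)\Big|:\ \|\mu\|_1=1\Big\}.$$
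Enlarging $S$ cannot increase $s$. A *sliver* of a window is a set $S$ of $d+1$ sample points in it with $s(S)\le\eta$. By considering the largest $|\mu_a|$, we see that each sliver has a *pivot*: a point $a\in S$ with
$$\operatorname{dist}\big(v(a),\operatorname{span}v(S\setminus a)\big)\le(d+1)\eta .$$

Suppose a set $S$ of $d+1$ points of $B(0,R)$ has two distinct $\delta$-circumcentres $c,c'\in B(0,R)$, where $1\le R\le 10L$. Then
$$s(S)=O(R^5\varepsilon^2).\tag{2}$$
To see this, let $e=(c'-c)/|c'-c|$. By (1),
$$\frac{f_x(c')-f_x(c)}{|c'-c|}=-2e\cdot x+\text{const}+O(R^4\varepsilon^2),\tag{3}$$
and the left side is constant on $S$. Choose $\|\mu\|_1=1$ with $\sum\mu_x=0$ and $\sum\mu_xx\in\mathbb Re$; these are $d$ linear conditions on $d+1$ unknowns. Then (3) gives $\sum\mu_xx=O(R^4\varepsilon^2)$. Finally $\sum\mu_xf_x(c)=0$ gives $\sum\mu_x|x|^2=O(R^5\varepsilon^2)$.

**Genericity.** Call $Y$ *generic* if the following holds: whenever distinct $x_0,\dots,x_k\in Y$ are equidistant from $c$, at a distance below a small fixed constant, the gradients $\nabla f_{x_i}(c)$ are affinely independent. Subsets of generic sets are generic.

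The map $(x_0,\dots,x_k,c)\mapsto(f_{x_i}(c)-f_{x_0}(c))_{i\ge1}$ is a submersion at such zeros, as one sees by moving each $x_i$ separately. By Sard's theorem, almost every finite set is generic.

Call $Y$ *admissible* if it is generic and every $\delta$-ball of radius $\varepsilon L$ contains at least $d+2$ of its points. Then $|\tau(c)|\le d+1$. Each nonempty $V_\sigma$ is a compact manifold with corners of dimension $d+1-|\sigma|$. Its boundary is $\bigcup_{\sigma'\supsetneq\sigma}V_{\sigma'}$, and it lies within $\varepsilon L$ of each vertex of $\sigma$.

## 3. Deterministic criteria

In this section $Y$ is admissible, $n$ is large, and $m=\min_{y\in Y}f_y$.

### Homeomorphism

**Lemma 6.** Suppose a window contains at most one sliver, and $\sigma\in\mathrm{Del}(Y)$ has a vertex within $3\varepsilon L$ of its centre. Then every component of $V_\sigma$ is a closed topological ball. Moreover, $V_\sigma$ is connected unless the window has a sliver $S$ with $|V_S|\ge2$.

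*Proof.* The window contains $V_\sigma$, and it contains $\tau(c)$ for all $c\in V_\sigma$. Any set of at most $d$ sample points in the window has $s>\eta$, since otherwise it would extend to two slivers.

Fix $y\in V_\sigma$ and let $\psi(c)=|c-y|^2$. Call $c\in V_\sigma$ *stationary* if there is $\mu$ supported in $\tau(c)$ with
$$\nabla\psi(c)+\sum\mu_x\nabla f_x(c)=0,\qquad\sum\mu_x=0,\qquad\mu_x\le0\ \text{ for }x\notin\sigma .$$
These are the Karush–Kuhn–Tucker conditions for minimizing $\psi$ on $V_\sigma$. By genericity, they hold at every local minimum.

*Claim. If $c\neq y$ is stationary, then $\operatorname{supp}\mu=\tau(c)$ and this set is the sliver.*

We have $\mu\neq0$, because $\nabla\psi(c)\ne0$. Suppose $s(\operatorname{supp}\mu)>\eta$. The stationarity equations, the identity $\sum\mu_xf_x(c)=0$, and (1) give
$$\eta\|\mu\|_1\le\Big|\sum\mu_xv(x)\Big|=O^*(1+\varepsilon^2\|\mu\|_1).$$
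Hence $\varepsilon^2\|\mu\|_1=O^*(L^{-K})$. Since $\sum\mu_x=0$, the function $\Phi=\psi+\sum\mu_xf_x$ has Hessian $2I+O^*(L^{-K})$ throughout the window. So $\Phi$ is convex, and its critical point $c$ is a minimum. But $\Phi(c)=\psi(c)>0$, while the sign conditions give $\Phi(y)\le0$. This contradiction proves the claim.

Thus each stationary $c\ne y$ is a vertex of $V_\sigma$ at which all inequality multipliers are nonzero. Near $c$, the constraint functions identify $V_\sigma$ with an orthant, and all partial derivatives of $\psi$ in these coordinates are positive. So there are finitely many stationary points, and all of them are strict local minima.

Let $C$ be a component of positive dimension, and take $y$ in its relative interior. At a nonstationary point, Farkas' lemma gives a tangent vector that decreases $\psi$. After a small perturbation, it points strictly into $C$ across each incident boundary face. A partition of unity gives a bounded smooth vector field with these properties off the stationary set.

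Forward trajectories stay in $C$ and converge to stationary points. The basins are open, because the stationary points are isolated strict local minima. As $C$ is connected, $y$ is its only stationary point.

We may take the field to be radial in a Morse chart at $y$. Every backward trajectory other than $y$ reaches $\partial C$ in finite time and crosses it transversally. The exit time is therefore continuous, and the flow identifies $C$ with the cone over a small sphere around $y$. So $C$ is a ball.

Finally, suppose $C$ and $C'$ are distinct components. Take $y\in C'$ and minimize $\psi$ on $C$. By the claim, $C$ meets $V_S$, where $S$ is the sliver. By symmetry, so does $C'$. ∎

**Corollary 7.** If each window has at most one sliver, and no sliver $S$ has $|V_S|\ge2$, then $\mathrm{Del}(Y)\cong M$.

*Proof.* By Lemma 6, the $V_\sigma$ are the closed cells of a regular CW structure on $M$. Its face poset is opposite to that of $\mathrm{Del}(Y)$. So the two have isomorphic barycentric subdivisions, as in [ES]. ∎

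### A separation lemma

**Lemma 8.** Suppose a window has no sliver. Let $\mu$ be real weights on its sample points, with $\|\mu\|_1\le2$, $\sum\mu_x=0$ and $\sum\mu_xx=O^*(\varepsilon^2)$. Suppose there are $c\ne c'$ in the window and $b,b'\in\mathbb R$ such that
$$\mu_x\,(f_x(c)-b)\le0\le\mu_x\,(f_x(c')-b')\quad\text{for all }x.$$
Then $\|\mu\|_1=O^*(L^{-K})$.

*Proof.* Let $r=|c'-c|$ and $e=(c'-c)/r$, and let $\pi$ be the projection onto $e^\perp$. By (3),
$$\ell_x:=\frac{(f_x(c')-b')-(f_x(c)-b)}r=-2e\cdot x+\text{const}+O^*(\varepsilon^2).$$
So $\sum\mu_x\ell_x=O^*(\varepsilon^2)$. On $\operatorname{supp}\mu$ we have $\mu_x\ell_x\ge0$ and $|f_x(c)-b|\le r|\ell_x|$.

Consider the vectors $\mu'$ supported in $\operatorname{supp}\mu$ with $\mu'_x\mu_x\ge0$ for all $x$ and
$$\|\mu'\|_1=\|\mu\|_1,\qquad\sum\mu'_x=0,\qquad\sum\mu'_x\pi(x)=\sum\mu_x\pi(x).$$
They form a polytope containing $\mu$, cut from an orthant by $d+1$ linear equations. Choose a vertex $\mu'$ minimizing $\sum\mu'_x\ell_x$. It has at most $d+1$ nonzero entries, and
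$$\sum|\mu'_x||\ell_x|=\sum\mu'_x\ell_x=O^*(\varepsilon^2).$$
This bounds the $e$-component of $\sum\mu'_xx$, so $\sum\mu'_xx=O^*(\varepsilon^2)$. It also gives $\sum\mu'_xf_x(c)=O^*(\varepsilon^2)$, so $\sum\mu'_x|x|^2=O^*(\varepsilon^2)$ by (1). Since there is no sliver,
$$\eta\|\mu\|_1\le\Big|\sum\mu'_xv(x)\Big|=O^*(\varepsilon^2).\qquad∎$$

### Homotopy equivalence

The next result allows the new point to create any number of slivers.

**Proposition 9.** Let $a\in M\setminus Y$. Suppose a window centred within $\varepsilon$ of $a$ contains no sliver of $Y$. Then $\mathrm{Del}(Y\cup\{a\})\simeq\mathrm{Del}(Y)$.

*Proof.* Throughout, $V_\sigma$ and $\tau$ refer to $Y$. Let $g=f_a-m$ and $U=\{g\le0\}$. The compact set $U$ lies within $\varepsilon L$ of $a$.

Let $\mathcal K_+,\mathcal K_-,\mathcal K_0$ be the subcomplexes of those $\sigma$ for which $V_\sigma$ meets $\{g\ge0\}$, $\{g\le0\}$, $\{g=0\}$, respectively. By Lemma 6, $V_\sigma$ is connected for $\sigma\in\mathcal K_-$. So $\mathcal K_0=\mathcal K_+\cap\mathcal K_-$, and
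$$\mathrm{Del}(Y)=\mathcal K_+\cup_{\mathcal K_0}\mathcal K_-,\qquad\mathrm{Del}(Y\cup\{a\})=\mathcal K_+\cup_{\mathcal K_0}(a*\mathcal K_0).$$
It suffices to prove that $\mathcal K_-$ is contractible, since both spaces are then homotopy equivalent to $\mathcal K_+/\mathcal K_0$.

*Step 1: a family of minimization problems.* View a point $\xi\in|\mathcal K_-|$ as a probability vector on $Y$. For $w=(\xi,t)\in|\mathcal K_-|\times[0,1]$ put
$$\Psi_w=(1-t)\Big(\sum\xi_xf_x-m\Big)+t\,g .$$
Let $Z(w)$ be the set of minimizers of $\Psi_w$ on $U$.

The bracket is nonnegative and vanishes exactly on $V_{\operatorname{supp}\xi}$, which meets $U$. So $\min_U\Psi_w\le0$, whereas $\Psi_w\ge0$ outside $U$. Hence each $c\in Z(w)$ minimizes $\Psi_w$ on all of $M$. The first-order condition for a maximum of smooth functions then gives a probability vector $\theta$, supported in $\tau(c)$, with
$$\sum\theta_x\nabla f_x(c)=(1-t)\sum\xi_x\nabla f_x(c)+t\nabla f_a(c).\tag{4}$$
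Let $\Theta(w)$ be the set of all such $\theta$, over all $c\in Z(w)$. It is nonempty, and the graph of $\Theta$ is compact.

*Step 2: $\Theta(w)$ is small.* Let $\theta,\theta'\in\Theta(w)$ come from $c,c'$, and put $\mu=\theta-\theta'$. If $c=c'$, genericity gives $\mu=0$.

Suppose $c\ne c'$. By (1) and (4), both $\sum\theta_xx$ and $\sum\theta'_xx$ equal $(1-t)\sum\xi_xx+ta+O^*(\varepsilon^2)$. So $\sum\mu_xx=O^*(\varepsilon^2)$. If $\mu_x>0$ then $x\in\tau(c)$, and if $\mu_x<0$ then $x\in\tau(c')$. So Lemma 8 applies with $b=m(c)$ and $b'=m(c')$. In either case $\|\theta-\theta'\|_1<1/(d+1)$.

*Step 3: a contraction.* For $z\in Y$ let
$$O_z=\{w:\theta_z>0\text{ for all }\theta\in\Theta(w)\}.$$
These sets are open, because the graph of $\Theta$ is compact. They cover the parameter space, by Step 2 and because each $\theta$ has an entry at least $1/(d+1)$.

Let $(\varphi_z)$ be a subordinate partition of unity, and let $h(w)$ be the probability vector $(\varphi_z(w))_z$. If $w\in O_z$, then $z\in\tau(c)$ for every $c\in Z(w)$. So $h(w)$ lies in the simplex $\tau(c)\in\mathcal K_-$ for every $c\in Z(w)$. In particular, $h$ is a homotopy of maps into $|\mathcal K_-|$.

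At $t=0$ we have $Z(w)\subset V_{\operatorname{supp}\xi}$. So $\xi$ and $h(\xi,0)$ lie in a common simplex of $\mathcal K_-$, and $h(\cdot,0)$ is homotopic to the identity. At $t=1$ the set $Z(w)$ does not depend on $\xi$, so $h(\cdot,1)$ maps into a single simplex. Hence $\mathcal K_-$ is contractible. ∎

### Witnesses

**Lemma 10.** If no window has a sliver, then $\mathrm{Wit}(Y,M)=\mathrm{Del}(Y)$.

*Proof.* A point of $V_\sigma$ witnesses all faces of $\sigma$, which gives one inclusion. Let $\sigma$ be minimal in $\mathrm{Wit}(Y,M)\setminus\mathrm{Del}(Y)$. Then $|\sigma|\le d+2$. By admissibility, a witness of a face of $\sigma$ is within $\varepsilon L$ of each vertex of that face. In particular $\operatorname{diam}\sigma\le2\varepsilon L$.

Let $c'$ minimize $\max_{x\in\sigma}f_x-m$ on $M$. The minimum is positive and at most $4L^2$, so $f_x(c')\le5L^2$ on $\sigma$. All the points considered below therefore lie in one window.

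The first-order condition gives probability vectors $\theta$, on the vertices of $\sigma$ farthest from $c'$, and $\theta'$, on $\tau(c')$, with $\sum(\theta_x-\theta'_x)\nabla f_x(c')=0$. Their supports are disjoint. So $\mu=\theta-\theta'$ has $\|\mu\|_1=2$ and $\sum\mu_xx=O^*(\varepsilon^2)$.

Let $c$ witness the face $\operatorname{supp}\theta$. Seen from $c$, the points of $\operatorname{supp}\theta$ are at least as near as those of $\operatorname{supp}\theta'$. Seen from $c'$, they are strictly farther. So $c\neq c'$, and Lemma 8 gives $\|\mu\|_1=o(1)$, a contradiction. ∎

## 4. Counting slivers

**Lemma 11.** Let $F\subset\mathbb R^{d+2}$ be a subspace, $R\ge1$ and $0<s\le\frac14$. The set
$$A=\{x\in B(0,R):\operatorname{dist}(v(x),F)\le s\}$$
has volume at most $CR^Cs^2$ if $\dim F\le d$, and at most $CR^Cs^{5/2}$ if $\dim F\le d-1$. Here $C$ depends only on $d$.

*Proof.* Let $j=2$ or $3$, respectively, and assume $A\ne\emptyset$. View vectors of $F^\perp$ as polynomials $\alpha+\beta\cdot x+\gamma|x|^2$. Those of unit norm are at most $s$ in absolute value on $A$. Evaluating at a point of $A$ shows that such a polynomial with $|\gamma|\le1/(100R^2)$ has $|\beta|\ge1/(4R)$.

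Choose orthonormal $P_1,\dots,P_j\in F^\perp$ with $P_1,\dots,P_{j-1}$ affine. Let $\gamma$ be the leading coefficient of $P_j$.

Suppose $|\gamma|\le1/(100R^2)$. Slice $B(0,R)$ by $j$-planes parallel to the span of the linear parts. On each slice, $(P_1,\dots,P_j)$ multiplies distances by at least $\frac1{4R}-\frac1{50R}$. So each slice of $A$ has diameter $O(Rs)$, and $\operatorname{vol}A=O(R^ds^j)$.

Otherwise, $P_1,\dots,P_{j-1}$ confine $j-1$ orthogonal coordinates of $x$ to a set of measure $O((Rs)^{j-1})$. Also $P_j$ confines $|x-x_*|^2$ to an interval of length $O(R^2s)$, for some $x_*$. The latter condition defines a set of area $O(R^2s)$ in every 2-plane, and of length $O(R\sqrt s)$ in every line. Since $d\ge3$, at least two coordinates remain when $j=2$, and at least one when $j=3$. Fubini's theorem finishes the proof. ∎

We compute expected numbers of tuples by the Mecke formula, that is, by integrating against the intensity measure. In a rescaled chart this measure has bounded density. So a free point in a window contributes a factor $O^*(1)$.

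Define a **deletion process** as follows. While some window contains a sliver of the remaining points, delete a pivot of such a sliver. Let $D\subset X$ be the set of deleted points.

**Lemma 12.** In a given window, the expected number of

1. slivers of $X$ is $O^*(\eta^2)$;
2. pairs of distinct slivers of $X$ is $O^*(\eta^{20/9})$;
3. $k$-element subsets of $D$ is $O^*(\eta^{2k})$, for each fixed $k$.

*Proof.* (1) Integrate over the pivot first, using Lemma 11.

(2) Let $S\ne S'$ be slivers and take $a\in S\setminus S'$. Let $\mu$ attain $s(S)$, and put $\zeta=\eta^{8/9}$.

If $|\mu_a|\ge\zeta$, then $v(a)$ is within $\eta/\zeta$ of $\operatorname{span}v(S\setminus a)$. Integrate over $a$, and then over a pivot of $S'$. This gives $O^*((\eta/\zeta)^2\eta^2)=O^*(\eta^{20/9})$.

If $|\mu_a|<\zeta$, then $s(S\setminus a)=O^*(\zeta)$. So one of the $d$ vectors in $v(S\setminus a)$ is within $O^*(\zeta)$ of the span of the other $d-1$. Lemma 11 gives $O^*(\zeta^{5/2})=O^*(\eta^{20/9})$.

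(3) List the points as $a_1,\dots,a_k$ in order of deletion. Each $a_i$ is a pivot of a sliver $S_i$ in one of $O^*(1)$ nearby windows, and $S_i$ avoids $a_1,\dots,a_{i-1}$. There are boundedly many patterns of overlap among the $S_i$. For each pattern, integrate over $a_1$, which occurs only in $S_1$. This gives $O^*(\eta^2)$, uniformly in the other points. Then integrate over $a_2$, and so on. ∎

Let $\mathcal G$ be the event that:

* $X$ is generic;
* every ball of radius $\varepsilon L$ contains at least $2d+2$ points of $X$;
* every window contains at most $L^{d+1}$ points of $X$ and fewer than $d$ points of $D$.

Poisson tail bounds and Lemma 12(3) with $k=d$ give $\mathbb P(\mathcal G^c)\le n^{-3+o(1)}$. On $\mathcal G$, every set between $X\setminus D$ and $X$ is admissible.

**Proof of Theorem 1(4).** The set $X\setminus D$ has no slivers, so Corollary 7 applies to it on $\mathcal G$. Also $\mathbb E|D|=O^*(n\eta^2)\le n^{1-4/d+o(1)}$. Apply Markov's inequality. ∎

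**Proof of the upper bounds in Theorem 2.** Assign to each $a\in D$ a window centred within $\varepsilon$ of $a$. Call $a$ *crowded* if this window contains another point of $D$. By Lemma 12(3), the expected number of crowded points is $O^*(n\eta^4)\le n^{1-8/d+o(1)}$.

On $\mathcal G$, start from $\mathrm{Del}(X\setminus D)\cong M$ and insert the points of $D$ one at a time. By Proposition 9, an uncrowded point does not change the homotopy type. This gives the upper bound in (1).

A crowded point changes only simplices whose vertices lie in its window, and there are $O^*(1)$ of those. So it changes each Betti number by $O^*(1)$. Markov's inequality gives the upper bound in (3). ∎

## 5. Simplices with two circumcentres

### The local model

Work in the chart at $p$. Let $x_0,\dots,x_{d-1}$ be affinely independent. Write $x_i=o+ru_i$, where $\nu$ is a unit normal to their hyperplane and the $u_i$ are unit vectors in $\nu^\perp$. Parametrize a further point near their $(d-2)$-sphere by
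$$x_d=o+(r+\varepsilon^2\alpha)u_d+\varepsilon^2\beta\nu,\qquad dx_d=\varepsilon^4(r+\varepsilon^2\alpha)^{d-2}\,du_d\,d\alpha\,d\beta,\tag{5}$$
with $u_d$ a unit vector in $\nu^\perp$. Write $u_d=\sum_{i<d}\gamma_iu_i$ with $\sum\gamma_i=1$.

In a bounded region, the implicit function theorem shows that the points $\delta$-equidistant from $x_0,\dots,x_{d-1}$ form a curve $c(t)=o+t\nu+O(\varepsilon^2)$, with the error bounded in $C^1$. On this curve $f_{x_0}=\sum\gamma_if_{x_i}$. Moreover $|o+ru_d-c|^2=\sum\gamma_i|x_i-c|^2$ identically in $c$. So (1) gives, locally in $C^1$,
$$\varepsilon^{-2}(f_{x_d}-f_{x_0})(c(t))\to h(t):=2r\alpha-2\beta t+G(o+ru_d,o+t\nu)-\sum_{i<d}\gamma_iG(x_i,o+t\nu).$$

This combination annihilates every term of $G$ that is affine in $x$. These include all terms of degree at least 3 in $c$. Terms of degree at most 1 in $c$ are affine in $t$. Therefore
$$h(t)=\kappa t^2+Bt+A,\qquad\kappa=-r^2\Big(q(u_d,\nu)-\sum_{i<d}\gamma_iq(u_i,\nu)\Big),\tag{6}$$
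where $A-2r\alpha$ and $B+2\beta$ do not depend on $(\alpha,\beta)$.

### The first moment

Call a set $S\subset X$ of $d+1$ points *$R$-double* if it has at least two empty circumscribed $\delta$-balls of radius at most $\varepsilon R$. Let $N_R$ be the number of such sets.

Let $I_R$ count the $L$-double sets that have either an empty circumscribed ball of radius in $(\varepsilon R,\varepsilon L]$, or at least three of radius at most $\varepsilon R$. Let $N'$ count the $d$-simplices with $|V_S|\ge2$. On $\mathcal G$,
$$|N-N_R|\le I_R,\qquad|N'-N_R|\le I_R.\tag{7}$$

**Proposition 13.** For fixed $R$ we have $\mathbb EN_R/\lambda_n\to\Lambda_R$, where $\Lambda_R\uparrow\Lambda$ as $R\to\infty$. Moreover,
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb EI_R/\lambda_n=0 .$$

*Proof.* Apply the Mecke formula, using the chart at the first point $p$, so that $x_0=0$. The integration over $p$ contributes $n\rho(p)\,d\mathrm{vol}(p)$. The intensity of each other point tends to $\rho(p)\,dx_i$, uniformly on bounded sets.

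*Large radii.* Consider sets with two empty circumscribed balls, the larger of rescaled radius in $(k-1,k]$, where $k\le L+1$. By (2), $s(S)=O(k^5\varepsilon^2)$. For a minimizing $\mu$, the sum $\sum\mu_i$ is small, so some $i\ge1$ has $|\mu_i|\ge1/(3d)$. Hence
$$\min_{i\ge1}\operatorname{dist}\big(v(x_i),\operatorname{span}v(S\setminus x_i)\big)=O(k^5\varepsilon^2).\tag{8}$$
By Lemma 11, such tuples $(x_1,\dots,x_d)$ have measure $O(k^C\varepsilon^4)$.

By a covering argument, the probability of an empty ball of rescaled radius $k-1$ centred within $2k$ of $x_0$ is $O(e^{-ck^d})$. Summing over $k\ge R$ bounds the first kind of set counted by $I_R$ by $\lambda_n\sum_{k\ge R}O(k^Ce^{-ck^d})$ in expectation.

*Domination.* Fix $R$. For $1\le i\le d$, let $w_i$ be the $d$-volume of the parallelepiped spanned by $v(S\setminus x_i)$. The $i$-th distance in (8) is inversely proportional to $w_i$.

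Let $\chi_i$ be proportional to $(2w_i-\max_jw_j)_+$, normalized so that $\sum_{i\ge1}\chi_i=1$. By symmetry we may insert the factor $d\cdot\chi_d$ into the integral for $\mathbb EN_R$. Where the integrand is then nonzero, (8) puts $v(x_d)$ within $O_R(\varepsilon^2)$ of the span of the other vectors.

By Lemma 11, the integral over $x_d$ is $O_R(\varepsilon^4)$, uniformly in $p,x_1,\dots,x_{d-1}$. So, after dividing by $\varepsilon^4$, we may take the limit with these variables fixed and $x_0,\dots,x_{d-1}$ affinely independent. The coordinates $(\alpha,\beta)$ of (5) then range over a bounded set.

*The limit.* For almost every $(\alpha,\beta)$, the roots of $h$ are simple and none satisfies $r^2+t^2=R^2$. For small $\varepsilon$, the circumscribed balls of radius at most $\varepsilon R$ then correspond to the roots with $r^2+t^2<R^2$.

There are at most two roots. So the second kind of set counted by $I_R$ has expected number $o(\lambda_n)$, which completes the proof of the assertion on $I_R$.

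If there are two such roots $t_1<t_2$, both balls are empty with probability tending to $e^{-\rho(p)\Upsilon(r,t_1,t_2)}$. From $A=\kappa t_1t_2$ and $B=-\kappa(t_1+t_2)$ we get
$$d\alpha\,d\beta=\frac{dA\,dB}{4r}=\frac{\kappa^2(t_2-t_1)}{4r}\,dt_1\,dt_2 .$$
The affine and spherical Blaschke–Petkantschin formulas [SW, Theorems 7.2.7 and 7.3.1] combine to give
$$dx_0\cdots dx_{d-1}=\tfrac12\,r^{d(d-1)-1}\Delta^2\,do\,dr\,d\nu\,du_0\cdots du_{d-1},\qquad\Delta=\det(1,u_i)_{i<d}.$$
Here the spheres carry surface measure. Fixing $x_0=0$ removes the factor $do$. By (6),
$$\Delta^2\kappa^2=r^4J^2,\qquad J=\det\big(1,u_i,q(u_i,\nu)\big)_{0\le i\le d}.$$
Together with (5), the limiting measure is therefore
$$\tfrac18\,r^{d^2}J^2\,(t_2-t_1)\,e^{-\rho(p)\Upsilon}\,dr\,dt_1\,dt_2\,d\nu\,du_0\cdots du_d,\qquad r^2+t_i^2<R^2 .$$
It is symmetric in $u_1,\dots,u_d$, so the factor $d\cdot\chi_d$ can be removed again.

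Expanding the two determinants in $J^2$ shows that $\int J^2\,du_0\cdots du_d$ is $(d+1)!$ times the Gram determinant of the functions $1,u^1,\dots,u^{d-1},q(\cdot,\nu)$. Since $q$ is even in $u$, this equals
$$(d+1)!\;\omega_{d-1}^{\,d+1}\,(d-1)^{-(d-1)}\operatorname{Var}_uq(u,\nu).$$
Multiply by the Mecke factor $\rho(p)^{d+1}/(d+1)!$ and integrate over the remaining variables. The result is $\Lambda_R$.

Now let $R\to\infty$. Rescaling $(r,t_1,t_2)$ by $\rho^{-1/d}$ contributes $\rho^{-(d^2+4)/d}$. So the limit is $C_d\int\rho^{1-4/d}\,\Xi=\Lambda$. ∎

## 6. Proofs of Theorems 1 and 3

**The law of $N$.** Partition $M$ into the $O(n)$ Voronoi cells $Q_j$ of the window centres. Assign each $R$-double set to the first cell that it meets. Let $Z_j$ count the sets assigned to $Q_j$.

The variable $Z_j$ depends only on the points of $X$ within $2\varepsilon R$ of $Q_j$. So the $Z_j$ have a dependency graph of degree $O_R(1)$. By (2), for large $n$, any two $R$-double sets assigned to equal or adjacent cells of this graph are slivers of a common window. Write $j\sim k$ for equal or adjacent cells. Lemma 12 gives
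$$\sum_{j\sim k}\mathbb EZ_j\,\mathbb EZ_k=O^*(n\eta^4)=o(\lambda_n),$$
$$\sum_j\mathbb EZ_j(Z_j-1)+\sum_{j\sim k,\ j\ne k}\mathbb EZ_jZ_k=O^*(n\eta^{20/9})=o(\lambda_n).\tag{9}$$

For $d\ge5$ we have $\lambda_n\to\infty$, and (9) gives $\operatorname{Var}N_R=O(\lambda_n)$. So $N_R/\lambda_n\to\Lambda_R$ in probability. By (7) and Proposition 13, $N/\lambda_n\to\Lambda$ in probability.

For $d=3,4$ we use the Chen–Stein bound [AGG]. For indicators $\iota_j$ with a dependency graph, it says that the total variation distance between $\sum\iota_j$ and a Poisson variable of the same mean is at most
$$2\sum_{j\sim k}\mathbb E\iota_j\,\mathbb E\iota_k+2\sum_{j\sim k,\ j\neq k}\mathbb E\iota_j\iota_k .$$
Take $\iota_j=\mathbf 1\{Z_j\ge1\}$. By (9), $\mathbb E(N_R-\sum\iota_j)=o(\lambda_n)$. Now let $R\to\infty$, using (7) and Proposition 13. We obtain
$$d_{TV}\big(N,\mathrm{Poisson}(\Lambda\lambda_n)\big)=o(\lambda_n),\qquad\mathbb P(N'\ne N)=o(\lambda_n).\tag{10}$$

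**Sufficiency of $N=0$, for $d=3,4$.** By Lemma 12(2) and (10), outside an event of probability $o(\lambda_n)$ the event $\mathcal G$ holds, every window has at most one sliver, and $N'=N$. If in addition $N=0$, Corollary 7 gives $\mathrm{Del}(X)\cong M$.

**Necessity of $N=0$, for all $d$.** On $\mathcal G$ consider the mod 2 chain $z=\sum_S|V_S|\,S$, summed over the $d$-simplices. It is a cycle, because each Voronoi face of dimension 1 has an even number of boundary points.

A fixed window has no sliver with probability $1-O^*(\eta^2)$. In that case take a maximal simplex containing a sample point nearest to its centre. By Lemma 6 its Voronoi face is a closed ball with empty boundary, hence a single point. So $z\ne0$.

In a simplicial complex homeomorphic to $M$, the only nonzero mod 2 $d$-cycle is the sum of all the $d$-simplices. If $N\ge1$, then $z$ omits a $d$-simplex of $\mathrm{Del}(X)$. So no complex containing $\mathrm{Del}(X)$ is homeomorphic to $M$. The exceptional probability here is $o(\min(1,\lambda_n))$.

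These three steps prove Theorem 1(1)–(3). Since $\mathrm{Wit}(X,M)\supset\mathrm{Del}(X)$, they also prove Theorem 3 for $d\ge4$. For $d=3$, the expected total number of slivers is $O^*(n\eta^2)=o(1)$, so Lemma 10 and Corollary 7 apply whp. ∎

## 7. Hollow simplices: completion of Theorem 2

Call a set $T$ of $d+2$ sample points *hollow* if all its subsets of size $d+1$ are Delaunay simplices.

**Lemma 14.** If a generic sample $Y$ of sufficiently small covering radius contains $k$ disjoint hollow sets, then $\dim H_d(\mathrm{Del}(Y);\mathbb Z_2)\ge k+1$.

*Proof.* Embed $M$ in a Euclidean space. Linear interpolation followed by nearest-point projection gives a map $b:|\mathrm{Del}(Y)|\to M$. A partition of unity subordinate to thin neighbourhoods of the Voronoi cells gives a map $j:M\to|\mathrm{Del}(Y)|$. The map $b\circ j$ is close to the identity, hence homotopic to it. So $b_*$ maps onto $H_d(M;\mathbb Z_2)=\mathbb Z_2$.

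The $k$ cycles $\partial T$ are independent in homology, because they are disjoint and $\dim\mathrm{Del}(Y)\le d$. Each is mapped by $b$ into a small ball, so each lies in $\ker b_*$. ∎

**Lemma 15.** Suppose $\Lambda>0$. There are a nonempty open set $M_0\subset M$ and constants $R_0,c_0>0$ with the following property. For $p\in M_0$ and large $n$, with probability at least $c_0\varepsilon^8$, the points of $X$ in $B(p,\varepsilon R_0)$ form a set that is hollow whatever the rest of $X$ is.

*Proof.* Choose $p$ and $\nu$ such that $q(\cdot,\nu)$ is not constant. As $q$ is even in $u$, the functions $1,u^1,\dots,u^{d-1},q(\cdot,\nu)$ are linearly independent on the unit sphere of $\nu^\perp$. They are analytic, and this sphere is connected. So we can choose $u_0,\dots,u_{d+1}$ on it such that any $d$ of the vectors $(1,u_i)$ are independent, and so are any $d+1$ of the vectors $(1,u_i,q(u_i,\nu))$.

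Let $Q$ be the quotient of $\mathbb R^{d+2}$ by the vectors $(\ell(u_i))_i$ with $\ell$ affine. It is a plane. Let $g_i\in Q$ be the class of the $i$-th basis vector; this is the Gale diagram of the $u_i$. Let $\bar q\in Q$ be the class of $(q(u_i,\nu))_i$. By the choice of the $u_i$, any two of $g_0,\dots,g_{d+1},\bar q$ are linearly independent.

Put $x_i=o+(r+\varepsilon^2\alpha_i)u_i+\varepsilon^2\beta_i\nu$, with $\alpha_i=\beta_i=0$ for $i<d$. To begin with, take $o=0$ and $r=1$. For $c=o+t\nu+\varepsilon^2z$ with $z\in\nu^\perp$, (1) gives, locally in $C^1$ in $(t,z)$,
$$\varepsilon^{-2}\big(f_{x_i}(c)-r^2-t^2\big)\to H_i(t)-2r\,u_i\cdot z,$$
where
$$H_i(t)=2r\alpha_i-2\beta_it+G(o+ru_i,o+t\nu).$$
As in (6), the class of $(H_i(t))_i$ in $Q$ is $\Gamma(t)=t^2\kappa+tB+A$, with $\kappa=-r^2\bar q$. Since $g_d$ and $g_{d+1}$ span $Q$, we can prescribe $A$ and $B$ freely by choosing $\alpha_i,\beta_i$ for $i=d,d+1$. Take $B$ independent of $\kappa$, and $A=-\kappa$. Then
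$$\Gamma(t)=(t^2-1)\kappa+tB .$$

The map $t\mapsto t-1/t$ is a diffeomorphism from each of the half-lines $t>0$ and $t<0$ onto $\mathbb R$. So this parabola crosses transversally every ray from the origin that is not parallel to $\kappa$. In particular it crosses each ray $\mathbb R_{>0}\,g_j$, say at $t_j$. This means that there are $z_j$ and $b_j$ with
$$H_i(t_j)-2r\,u_i\cdot z_j=b_j\quad(i\ne j),\qquad H_j(t_j)-2r\,u_j\cdot z_j>b_j .$$

These $d+1$ equations in $(t,z,b)$ have an invertible Jacobian at this solution. Indeed, a kernel vector satisfies $\dot t\,\Gamma'(t_j)\in\mathbb Rg_j$, so $\dot t=0$ by transversality. Then $\dot z=0$ and $\dot b=0$, because the $u_i$ with $i\neq j$ affinely span $\nu^\perp$.

Hence for small $\varepsilon$ and each $j$ there is a point $c_j$, in a fixed bounded region, that is $\delta$-equidistant from the $x_i$ with $i\ne j$ and strictly farther from $x_j$. Choose $R_0$ so that $B(p,\varepsilon R_0)$ contains the $x_i$ and all these circumscribed balls. If it contains no other sample point, then $\{x_0,\dots,x_{d+1}\}$ is hollow.

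The convergence above is locally uniform in all parameters. So the conclusion persists when $p$, the points $x_0,\dots,x_{d-1}$ (which determine $o,r,\nu$), and the coordinates $(u_i,\alpha_i,\beta_i)$ for $i=d,d+1$ vary in small open sets independent of $\varepsilon$. By (5), each of the last two points then ranges over a volume of order $\varepsilon^4$. The ball has bounded intensity measure, so the probability that it contains exactly such a configuration is at least $c_0\varepsilon^8$. ∎

**Proof of the lower bounds in Theorem 2.** Choose at least $c_1n$ disjoint balls of radius $\varepsilon R_0$ with centres in $M_0$. The events of Lemma 15 in these balls are independent. The number $H$ of them that occur therefore dominates a binomial variable with mean of order $n\varepsilon^8=n^{1-8/d}$. On $\mathcal G$, Lemma 14 gives
$$\dim H_d(\mathrm{Del}(X);\mathbb Z_2)\ge H+1 .$$
For $d\le8$ we get $\mathbb P(\mathrm{Del}(X)\not\simeq M)\ge cn^{1-8/d}-\mathbb P(\mathcal G^c)$. For $d\ge9$ we get $H\ge cn^{1-8/d}$ whp. ∎

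**Proof of Corollary 5.** Take one configuration from the proof of Lemma 15, and add a maximal $\varepsilon$-separated subset of $M\setminus B(p,\varepsilon R_0)$. An arbitrarily small perturbation makes the sample generic and keeps the configuration hollow. Apply Lemma 14. ∎

## 8. Proof of Proposition 4

We have $\Xi(p)=0$ exactly when $q(u,\nu)$ depends only on $\nu$. The function $q$ is symmetric, and for $d\ge3$ any two unit vectors have a common orthogonal unit vector. So $\Xi(p)=0$ exactly when $q$ is constant on the orthonormal pairs at $p$.

**Intrinsic case.** The first assertion now follows from Schur's theorem.

Let $d=4$. Let $J_\nu=\mathrm{Rm}(\cdot,\nu,\nu,\cdot)$ on $\nu^\perp$, with traceless part $J_\nu^\circ$. The fourth moments of the uniform measure on a sphere give
$$\operatorname{Var}_u\sec(u,\nu)=\tfrac2{15}|J_\nu^\circ|^2,$$
$$\mathbb E|J_\nu|^2=\frac{|\mathrm{Ric}|^2+\frac32|\mathrm{Rm}|^2}{24},\qquad\mathbb E(\operatorname{tr}J_\nu)^2=\frac{\mathrm{Scal}^2+2|\mathrm{Ric}|^2}{24}.$$
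Substitute $|\mathrm{Rm}|^2=|W|^2+2|\mathrm{Ric}^\circ|^2+\frac16\mathrm{Scal}^2$ and $|\mathrm{Ric}|^2=|\mathrm{Ric}^\circ|^2+\frac14\mathrm{Scal}^2$. This gives
$$\mathbb E|J^\circ_\nu|^2=\frac{9|W|^2+20|\mathrm{Ric}^\circ|^2}{144}.$$
Multiplying by $\frac19\cdot\frac2{15}$ gives $\Xi=(9|W|^2+20|\mathrm{Ric}^\circ|^2)/9720$.

**Restricted case.** Suppose $\langle\mathrm{II}(u,u),\mathrm{II}(\nu,\nu)\rangle=k$ for all orthonormal pairs at $p$.

For a hypersurface, $\mathrm{II}$ is scalar-valued. If $k\ne0$, a common orthogonal vector shows that $\mathrm{II}(\nu,\nu)$ is the same for all unit $\nu$. If $k=0$ and $\mathrm{II}\neq0$, then $\mathrm{II}(u,u)=0$ for $u\perp\nu$ whenever $\nu$ lies in the open set where $\mathrm{II}(\nu,\nu)\neq0$. These $u$ fill an open set, so $\mathrm{II}=0$, a contradiction. Thus $\Lambda=0$ if and only if $M$ is totally umbilic, that is, a round sphere.

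In any codimension, let $e_1,e_2$ be orthonormal and write $\mathrm{II}_{ij}=\mathrm{II}(e_i,e_j)$. The hypothesis for the pair $(e_1\pm e_2)/\sqrt2$ gives
$$4|\mathrm{II}_{12}|^2=|\mathrm{II}_{11}|^2+|\mathrm{II}_{22}|^2-2k .$$
By the Gauss equation,
$$\sec(e_1,e_2)=\tfrac32k-\tfrac14\big(|\mathrm{II}_{11}|^2+|\mathrm{II}_{22}|^2\big).$$
Hence $\sec(e_1,e_2)+\sec(e_3,e_4)=\sec(e_1,e_3)+\sec(e_2,e_4)$ for every orthonormal 4-frame. For $d\ge4$, this identity at every point is equivalent to local conformal flatness [Kul]. ∎

## References

* [AB] N. Amenta, M. Bern, Surface reconstruction by Voronoi filtering, *Discrete Comput. Geom.* 22 (1999).
* [AGG] R. Arratia, L. Goldstein, L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method, *Ann. Probab.* 17 (1989).
* [AL] D. Attali, A. Lieutier, Flat Delaunay complexes for homeomorphic manifold reconstruction, arXiv:2203.05943.
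* [BDG] J.-D. Boissonnat, R. Dyer, A. Ghosh, Delaunay triangulation of manifolds, *Found. Comput. Math.* 18 (2018).
* [BDGM] J.-D. Boissonnat, R. Dyer, A. Ghosh, N. Martynchuk, An obstruction to Delaunay triangulations in Riemannian manifolds, *Discrete Comput. Geom.* 59 (2018).
* [Be] A. Besse, *Einstein Manifolds*, Springer, 1987.
* [BG] J.-D. Boissonnat, A. Ghosh, Manifold reconstruction using tangential Delaunay complexes, *Discrete Comput. Geom.* 51 (2014).
* [BGO] J.-D. Boissonnat, L. Guibas, S. Oudot, Manifold reconstruction in arbitrary dimensions using witness complexes, *Discrete Comput. Geom.* 42 (2009).
* [BS] I. Benjamini, O. Schramm, Conformal invariance of Voronoi percolation, *Comm. Math. Phys.* 197 (1998).
* [Ca] S. Cairns, A simple triangulation method for smooth manifolds, *Bull. Amer. Math. Soc.* 67 (1961).
* [CCE] P. Calka, A. Chapron, N. Enriquez, Mean asymptotics for a Poisson–Voronoi cell on a Riemannian manifold, arXiv:1807.09043.
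* [CDR] S.-W. Cheng, T. Dey, E. Ramos, Manifold reconstruction from point samples, *Proc. SODA*, 2005.
* [dS] V. de Silva, A weak characterisation of the Delaunay triangulation, *Geom. Dedicata* 135 (2008).
* [DZM] R. Dyer, H. Zhang, T. Möller, Surface sampling and the intrinsic Voronoi diagram, *Comput. Graph. Forum* 27 (2008).
* [ES] H. Edelsbrunner, N. Shah, Triangulating topological spaces, *Internat. J. Comput. Geom. Appl.* 7 (1997).
* [Kh] M. Khoury, Improved sampling bounds for restricted Delaunay triangulations via sphere sections, arXiv:2612.03191.
* [Kui] N. Kuiper, On conformally-flat spaces in the large, *Ann. of Math.* 50 (1949).
* [Kul] R. Kulkarni, Curvature structures and conformal transformations, *J. Differential Geom.* 4 (1970).
* [LL] G. Leibon, D. Letscher, Delaunay triangulations and Voronoi diagrams for Riemannian manifolds, *Proc. SoCG*, 2000.
* [Ou] S. Oudot, On the topology of the restricted Delaunay triangulation and witness complex in higher dimensions, arXiv:0803.1296.
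* [Sh] J. Shewchuk, Better sampling bounds for restricted Delaunay triangulations and a star-shaped property for restricted Voronoi cells, arXiv:2603.19826.
* [SW] R. Schneider, W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
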